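\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ow}{\overline{w}}
\DeclareMathOperator{\LCS}{LCS}

\title{Antipalindromes and palindromes in circular words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A binary word is an {\it antipalindrome} if it is the complement of its reverse. In 1999, Lyngs\o{} and Pedersen conjectured that every circular binary word of length $n$ with equally many zeros and ones has an antipalindromic subsequence of length at least $2n/3$. The known lower bound was the trivial $n/2$. We show that the conjecture is false and that the correct constant is $2-\sqrt2$. More generally, every circular word with $n_0$ zeros and $n_1$ ones has an antipalindromic subsequence of length at least
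\[
2\Big(n_0+n_1-\sqrt{n_0^2+n_1^2}\Big),
\]
and this is tight up to $o(n_0+n_1)$ for all $n_0$ and $n_1$. We also solve the corresponding problem for palindromes. The lower bounds come from a greedy algorithm with a bounded buffer.
\end{abstract}

\section{Introduction}

A binary word is a {\it palindrome} if it equals its reverse, and an {\it antipalindrome} if it equals the complement of its reverse. For instance, $0110$ is a palindrome and $001011$ is an antipalindrome. A {\it circular word} of length $n$ is a word whose indices are read modulo $n$, and its {\it subsequences} are the subsequences of its rotations. For a circular binary word $w$, let $A(w)$ and $P(w)$ be the lengths of its longest antipalindromic and palindromic subsequences. Throughout, $n_0$ and $n_1$ count the zeros and ones of $w$, and $n=n_0+n_1$.

If $n_0=n_1$, then $A(w)\ge n/2$. Indeed, after cutting $w$ into two equal arcs, we can take the majority letter from one arc and the opposite letter from the other. Lyngs\o{} and Pedersen \cite{LP} conjectured in 1999 that in fact $A(w)\ge 2n/3$. Their question arose from approximation algorithms for protein folding in the HP model (see also \cite{HI, N}). M\"ullner and Ryzhikov \cite{MR} constructed words showing that the constant $2/3$ cannot be increased, proposed a counterpart for palindromes, and noted that the trivial bound $n/2$ had not been improved. We are not aware of later progress on either side.

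A palindromic subsequence is a common subsequence of one arc and the reverse of another, so these questions are related to the study of longest common subsequences. Bukh and Ma \cite{BM} showed that words oscillating at very different frequencies have only short common subsequences. Bukh, Guruswami, and H\aa stad \cite{BGH} refined such words to build codes correcting a fraction of deletions approaching $\sqrt2-1$. In the other direction, Guruswami, He, and Li \cite{GHL} proved that any sufficiently large family of binary words of length $n$ contains two with a common subsequence of length $(1/2+10^{-40})n$. Their argument selects the two words by the pigeonhole principle, so it does not apply to a prescribed pair such as a word and its own reverse.

We determine the minimum values of $A(w)$ and $P(w)$ asymptotically, for all letter frequencies. We begin with the lower bound for antipalindromes, which has no error term.

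\begin{theorem}\label{thm:anti}
Every circular binary word $w$ satisfies
\[
A(w)\ge 2\Big(n-\sqrt{n_0^2+n_1^2}\Big).
\]
In particular, if $n_0=n_1$, then $A(w)\ge(2-\sqrt2)n>0.585n$.
\end{theorem}

For palindromes the answer has two regimes, because a constant subsequence is already a palindrome. Put
\[
\Pi(n_0,n_1)=\begin{cases}
2\big(n-\sqrt{2n_0n_1}\big)&\text{if }\max(n_0,n_1)\le 2\min(n_0,n_1),\\
\max(n_0,n_1)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:pal}
Every circular binary word $w$ satisfies $P(w)\ge\Pi(n_0,n_1)-2$. In particular, $P(w)\ge(2-\sqrt2)n-2$.
\end{theorem}

The algorithm in both proofs resembles one in the work of He, Huang, Nam, and Thaper \cite{HHNT} on shuffle squares. They build two identical subsequences of a binary word greedily, and analyze the algorithm through a lattice path reflected at zero. In the language of He and Post \cite{HP}, this path records the size of a {\it buffer}, which tells the algorithm what letter to look for next. There are two main differences. Our buffer has a finite capacity, so its path is reflected at two barriers, as in a finite queue. Also, since our word is fixed, we average over the starting point of the algorithm instead of over the word. An exact count then expresses the outcome in terms of how often the buffer overflows, and we choose the capacity to optimize it. Switching between matching zeros and matching ones is also the framework of \cite{GHL}, and we group matched pairs by labels as in Seidenberg's proof \cite{S} of the Erd\H{o}s--Szekeres theorem. The constant $2-\sqrt2$ appears as well in a bound of Newman and Ruhl \cite{NR} for a different subsequence problem from protein folding.

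Our last theorem shows that neither lower bound can be improved.

\begin{theorem}\label{thm:upper}
For all $n_0,n_1\ge0$ with $n\ge 3$, there are circular words $w$ and $w'$, each with $n_0$ zeros and $n_1$ ones, such that
\[
A(w)\le 2\Big(n-\sqrt{n_0^2+n_1^2}\Big)+O\Big(\frac{n\log\log n}{\log n}\Big)
\quad\text{and}\quad
P(w')\le \Pi(n_0,n_1)+O\Big(\frac{n\log\log n}{\log n}\Big).
\]
\end{theorem}

Since $2-\sqrt2<2/3$, the conjecture of Lyngs\o{} and Pedersen fails for all large even $n$, and so does its analogue for palindromes. When $n_0=n_1$, the words in Theorem \ref{thm:upper} are concatenations of the ``dirty'' words of \cite{BGH}, and that case can be deduced from the estimates there. We extend their construction to all letter frequencies and give a complete proof.

Our lower bounds use the binary alphabet in an essential way, and they do not control the lengths of the two arcs that carry the two halves of the subsequence. We leave the following question open.

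\begin{question}
Does the bound $(2-\sqrt2-o(1))n$ for $n_0=n_1$ remain valid if the two halves of the antipalindrome must lie in complementary arcs of length $n/2$?
\end{question}

Section \ref{sec:prelim} introduces folds and buffers. Section \ref{sec:greedy} defines and analyzes the greedy algorithm, and Section \ref{sec:lower} deduces Theorems \ref{thm:anti} and \ref{thm:pal}. Section \ref{sec:upper} contains the construction for Theorem \ref{thm:upper}. Constants implied by $O(\cdot)$ are absolute unless a subscript shows a dependence.

\section{Preliminaries}\label{sec:prelim}

We regard a circular word of length $n$ as an $n$-periodic sequence $(w_i)_{i\in\ZZ}$ and write $\ow$ for its complement. A {\it factor} is a string of consecutive letters, and a {\it run} is a maximal constant factor. All three theorems are trivial for constant words, so we assume that $n_0,n_1>0$.

The following definition lets us treat palindromes and antipalindromes together.

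\begin{definition}[Folds]
A {\it partner} of $w$ is a word $v\in\{w,\ow\}$. A pair $(i,j)\in\ZZ^2$ is {\it matched} if $w_i=v_j$. A {\it fold of size $\ell$} is a sequence of matched pairs $(i_1,j_1),\dots,(i_\ell,j_\ell)$ with
\begin{equation}\label{eq:fold}
j_\ell<\dots<j_1<i_1<\dots<i_\ell<j_\ell+n.
\end{equation}
Let $F(w,v)$ be the largest size of a fold, and let $D$ be the number of unmatched pairs in $\{1,\dots,n\}^2$.
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:AP}
A(w)=2F(w,\ow),\qquad 2F(w,w)\le P(w)\le 2F(w,w)+1,
\end{equation}
and $D=n_0^2+n_1^2$ if $v=\ow$, while $D=2n_0n_1$ if $v=w$.

Let $w^{(M)}$ be the circular word of length $Mn$ in which each letter of $w$ is repeated $M$ times. We will use this operation to remove rounding errors.

\begin{proposition}\label{prop:blowup}
Let $M$ be odd and let $\ell=F(w^{(M)},v^{(M)})$. Then $F(w,v)\ge\ell/M$ if $v=\ow$, and $F(w,v)\ge \ell/M-1$ if $v=w$.
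\end{proposition}

\begin{proof}
Position $i$ of $w^{(M)}$ comes from position $\lceil i/M\rceil$ of $w$. Take a fold of size $\ell$ in $w^{(M)}$, keep some of its pairs, and apply this map to them. The resulting pairs are matched and satisfy \eqref{eq:fold} with weak inequalities. An inequality is strict whenever the two original positions differ by at least $M$ or carry different letters of $w^{(M)}$.

If $v=\ow$, keep the pairs $(i_r,j_r)$ with $r\equiv1\pmod M$. Consecutive kept positions on the same side differ by at least $M$, and the two positions of each pair carry different letters. We obtain a fold of size $\lceil \ell/M\rceil$.

If $v=w$, keep the pairs with $r=(M+1)/2+kM$ for $0\le k<\lfloor\ell/M\rfloor$. For these we also have $i_r-j_r\ge 2r-1\ge M$ and $j_r+Mn-i_r\ge2(\ell-r)+1\ge M$. We obtain a fold of size $\lfloor\ell/M\rfloor$.
\end{proof}

\begin{definition}[Buffers]
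Let $H\ge0$ be an integer. A {\it buffer of capacity $H$} for $w$ is an $n$-periodic function $b:\ZZ\to\{0,\dots,H\}$ such that
\begin{equation}\label{eq:buffer}
b(i)=\begin{cases}\min(b(i-1)+1,H)&\text{if }w_i=1,\\ \max(b(i-1)-1,0)&\text{if }w_i=0.\end{cases}
\end{equation}
Position $i$ {\it overflows} if $b(i)=b(i-1)$. Let $s_c$ be the number of overflowing positions $i\in\{1,\dots,n\}$ with $w_i=c$.
\end{definition}

Thus a buffer is a lattice path in a strip, with an up-step for each one and a down-step for each zero, except that steps leaving the strip are suppressed. By periodicity, $n_1-s_1=n_0-s_0$. We define the {\it rate} of the buffer to be
\begin{equation}\label{eq:rate}
\lambda=n_0+s_1=n_1+s_0=\frac{n+s_0+s_1}{2}.
\end{equation}
The rate is an integer between $\max(n_0,n_1)$ and $n$. We finish this section by showing that it can be placed almost anywhere in this range.

\begin{proposition}\label{prop:rate}
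Suppose that $w$ has at most $\rho$ runs of ones per period. For every real $x$ with $\max(n_0,n_1)\le x\le n$, there is a buffer for $w$ whose rate satisfies $|\lambda-x|\le\rho$.
\end{proposition}

\begin{proof}
For each $H$, start from the value $0$ at time $0$ and apply \eqref{eq:buffer} forever. One period of \eqref{eq:buffer} acts as a nondecreasing map on $\{0,\dots,H\}$. Hence the values at times $0,n,2n,\dots$ are nondecreasing, and so eventually constant. The sequence therefore eventually agrees with a buffer $b_H$, whose rate we call $\lambda_H$.

Every position overflows when $H=0$, so $\lambda_0=n$. When $H>n$, the buffer cannot take both values $0$ and $H$. Then $s_0=0$ or $s_1=0$, and $\lambda_H=\max(n_0,n_1)$.

It remains to show that $|\lambda_{H+1}-\lambda_H|\le\rho$. The inequalities $b_H\le b_{H+1}\le b_H+1$ hold everywhere, because the corresponding inequalities hold at time $0$ and are preserved by \eqref{eq:buffer}. A run of $t$ ones entered at value $y$ produces $\max(y+t-H,0)$ overflows. When $H$ increases by one, $y$ increases by zero or one, so this number changes by at most one. Thus $s_1$ changes by at most $\rho$, and \eqref{eq:rate} completes the proof.
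\end{proof}

\section{The Greedy Algorithm}\label{sec:greedy}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:main}
If $w$ has a buffer of rate $\lambda$, then for either partner $v$,
\[
2F(w,v)\ge 2n-\lambda-\frac{D}{\lambda}-2.
\]
\end{proposition}

Fix a buffer $b$ of capacity $H$ and rate $\lambda$. Put $b'=b$ if $v=w$, and $b'=H-b$ if $v=\ow$. In both cases $b'$ is a buffer for $v$, and it overflows at the same positions as $b$. Define
\[
T(i,j)=b(i)+b'(j)-H.
\]
We say that the letter $1$ is {\it favored} at $(i,j)$ if $T(i,j)\ge0$, and that the letter $0$ is {\it favored} there if $T(i,j)\le0$. The algorithm relies on the fact that the number of favored letters along an increasing lattice path depends only on its endpoints.

\begin{lemma}\label{lem:G}
There is a function $G:\ZZ^2\to\ZZ$ with the following properties.
\begin{enumerate}
\item[(a)] $G(i,j)-G(i-1,j)$ is $1$ if $w_i$ is favored at $(i-1,j)$, and $0$ otherwise.
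\item[(b)] $G(i,j)-G(i,j-1)$ is $1$ if $v_j$ is favored at $(i,j-1)$, and $0$ otherwise.
\item[(c)] $G(i+n,j)=G(i,j+n)=G(i,j)+\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi(0)=0$, and let $\Xi(i)-\Xi(i-1)$ be $2$ if $i$ overflows and $1$ otherwise. Define
\[
G(i,j)=\tfrac12\big(\Xi(i)+\Xi(j)+|T(i,j)|-|T(0,0)|\big).
\]
To check (a), suppose that $w_i=1$, and write $T=T(i-1,j)$. If $i$ does not overflow, the increment of $G$ is $\frac12(1+|T+1|-|T|)$. This is $1$ for $T\ge0$ and $0$ for $T\le-1$. If $i$ overflows, the increment is $1$. In that case $b(i-1)=H$, so $T=b'(j)\ge0$ and the letter $1$ is indeed favored. The case $w_i=0$ is symmetric, and (b) is proved in the same way.

Since $G(0,0)=0$, it follows that $G$ is integer-valued. Finally, $\Xi(i+n)-\Xi(i)=n+s_0+s_1=2\lambda$, which gives (c).
\end{proof}

The algorithm takes an integer $z$, called the {\it level}, which determines its starting point. Two runners move around the circle in opposite directions. The left runner visits the positions $j$ in decreasing order, one in each round. In round $j$, we do the following.
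\begin{enumerate}
\item The right runner advances to the first position $i$ with $G(i,j)>z$.
\item If $w_i=v_j$ and $0<i-j<n$, the pair $(i,j)$ is output.
\end{enumerate}
The position $i$ exists by Lemma \ref{lem:G}(c), and it never moves backwards because $G$ is nondecreasing in each variable. In effect, both runners skip unfavored letters freely, and they pass favored letters at the same pace.

Call a matched pair $(i,j)$ {\it good} if $G(i,j)=G(i-1,j)+1$, and define its {\it level} to be $G(i-1,j)$. The algorithm outputs exactly the good pairs of level $z$ with $0<i-j<n$.

\begin{example}
Let $w=110100$, $v=\ow$, and $H=1$. The buffer takes the values $1,1,0,1,0,0$ at positions $1,\dots,6$. It overflows at positions $2$ and $6$, so $\lambda=4$. At level $4$ the algorithm outputs $(4,3)$, $(5,2)$, and $(6,1)$, exhibiting $w$ itself as an antipalindrome.
\end{example}

\begin{lemma}\label{lem:fold}
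Every matched pair $(i,j)$ satisfies $G(i-1,j)=G(i,j-1)$. For every level, the output of the algorithm is a fold.
\end{lemma}

\begin{proof}
If $w_i=v_j$, then each of $G(i,j-1)$ and $G(i-1,j)$ exceeds $G(i-1,j-1)$ by one if this common letter is favored at $(i-1,j-1)$, and by zero otherwise. This proves the first claim. In particular, a good pair of level $z$ satisfies
\[
G(i-1,j)=G(i,j-1)=z,\qquad G(i,j)=z+1.
\]
Suppose that $(i,j)$ and $(i',j')$ are distinct good pairs of level $z$ with $i\le i'$ and $j\le j'$. If $i<i'$, then $z=G(i'-1,j')\ge G(i,j)=z+1$. If $j<j'$, then $z=G(i',j'-1)\ge G(i,j)=z+1$. Both are impossible. So the output pairs can be listed with $i$ strictly increasing and $j$ strictly decreasing. The condition $0<i-j<n$ supplies the two remaining inequalities in \eqref{eq:fold}.
\end{proof}

The next lemma is the main step of the analysis.

\begin{lemma}\label{lem:count}
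At least $2n\lambda-\lambda^2-D$ of the pairs in $\{1,\dots,n\}^2$ are good.
\end{lemma}

\begin{proof}
Define
\[
e(i,j)=\big(G(i,j)-G(i-1,j)\big)+\big(G(i,j)-G(i,j-1)\big)\in\{0,1,2\}.
\]
By Lemma \ref{lem:G}(c), the sum of $e$ over $\{1,\dots,n\}^2$ is $2n\lambda$. By Lemma \ref{lem:fold}, a matched pair contributes $2$ if it is good and $0$ otherwise.

We claim that an unmatched pair contributes $2$ only if both $i$ and $j$ overflow. By symmetry, suppose that $w_i=1$ and $v_j=0$. If $e(i,j)=2$, then $T(i-1,j)\ge0\ge T(i,j-1)$. On the other hand,
\[
T(i,j-1)-T(i-1,j)=\big(b(i)-b(i-1)\big)+\big(b'(j-1)-b'(j)\big),
\]
and both terms on the right are nonnegative. Both must therefore vanish, as claimed.

Let $E$ count the unmatched pairs in which both positions overflow. Then $E=s_0^2+s_1^2$ if $v=\ow$, and $E=2s_0s_1$ if $v=w$. Substituting $s_0=\lambda-n_1$ and $s_1=\lambda-n_0$ from \eqref{eq:rate}, we find in both cases that
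\[
E=2\lambda^2-2n\lambda+D.
\]
The unmatched pairs contribute at most $D+E$ in total. Hence the number of good pairs is at least $\frac12(2n\lambda-D-E)=2n\lambda-\lambda^2-D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Whether $(i,j)$ is good depends only on the residues of $i$ and $j$ modulo $n$. Discard the at most $n$ good residue pairs with $i\equiv j$. For each remaining one, the representatives with $0<i-j<n$ form a single orbit under translation by $(n,n)$. This translation raises the level by $2\lambda$, so exactly one representative has its level in $\{0,\dots,2\lambda-1\}$.

By Lemma \ref{lem:count}, the algorithm thus outputs at least $2n\lambda-\lambda^2-D-n$ pairs in total at these $2\lambda$ levels. By Lemma \ref{lem:fold} and averaging,
\[
2F(w,v)\ge\frac{2n\lambda-\lambda^2-D-n}{\lambda}.
\]
Since $\lambda\ge n/2$, the proposition follows.
\end{proof}

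\section{Long Antipalindromes and Palindromes}\label{sec:lower}

The bound in Proposition \ref{prop:main} is largest at $\lambda=\sqrt D$. To prove the first two theorems, we bring the rate as close to this value as \eqref{eq:rate} permits.

\begin{proof}[Proof of Theorems \ref{thm:anti} and \ref{thm:pal}]
Fix a partner $v$. Put $x=\max(\sqrt D,n_0,n_1)\le n$ and
\[
\Lambda=2n-x-\frac Dx.
\]
If $v=\ow$, then $x=\sqrt D$, and $\Lambda$ is the bound in Theorem \ref{thm:anti}. If $v=w$, then $x=\sqrt D$ exactly when $\max(n_0,n_1)\le2\min(n_0,n_1)$. Otherwise, say with $n_1>2n_0$, we have $x=n_1$ and $\Lambda=2n-n_1-2n_0=n_1$. So $\Lambda=\Pi(n_0,n_1)$ whenever $v=w$.

Let $M$ be a large odd integer. The word $w^{(M)}$ has length $Mn$, has at most $n$ runs of ones per period, and has $M^2D$ unmatched pairs with $v^{(M)}$. By Proposition \ref{prop:rate}, it has a buffer with $|\lambda-Mx|\le n$. Proposition \ref{prop:main} now gives
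\[
2F(w^{(M)},v^{(M)})\ge 2Mn-\lambda-\frac{M^2D}{\lambda}-2\ge M\Lambda-O_n(1).
\]
Apply Proposition \ref{prop:blowup} and let $M\to\infty$. We obtain $2F(w,v)\ge\Lambda$ if $v=\ow$, and $2F(w,v)\ge\Lambda-2$ if $v=w$. By \eqref{eq:AP}, these are the two main inequalities. The last statement of Theorem \ref{thm:pal} follows because $2n_0n_1\le n^2/2$, and because $\Pi(n_0,n_1)>2n/3$ in the second regime.
\end{proof}

\section{Words Without Long Folds}\label{sec:upper}

We now prove Theorem \ref{thm:upper}. Fix $n_0$, $n_1$, and the choice of partner ($w$ or $\ow$). Let $p_c=n_c/n$ be the density of the letter $c$ in $w$, and let $q_c$ be its density in the partner. Thus $q_c=p_c$ for palindromes and $q_c=p_{1-c}$ for antipalindromes. Put
\[
\beta=\frac{\sqrt D}{n}=\sqrt{p_0q_1+p_1q_0},\qquad
\alpha=\begin{cases}1-\beta&\text{if }\beta\ge\max(p_0,p_1),\\ \frac12\max(p_0,p_1)&\text{otherwise.}\end{cases}
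\]
The second case occurs only for palindromes with $\max(p_0,p_1)>2/3$. In both cases $2\alpha n$ is the main term in Theorem \ref{thm:upper}. By \eqref{eq:AP}, it suffices to construct $w$ with $F(w,v)\le\alpha n+O(n\log\log n/\log n)$, and we may assume that $n$ is large.

The word will be made of {\it zones} of two types $z\in\{0,1\}$. Zones of type $z$ will fill a fraction $\kappa_z$ of the word and contain the letter $c$ with density $\theta_{z,c}$. The next lemma chooses these parameters, together with weights $\mu_z$ and $\nu_{z,c}$ that will be used to bound common subsequences.

\begin{lemma}\label{lem:weights}
There are $\kappa_z,\theta_{z,c},\mu_z,\nu_{z,c}\in[0,1]$, for $z,c\in\{0,1\}$, such that $\kappa_0+\kappa_1=\theta_{z,0}+\theta_{z,1}=1$ and the following hold for all $z$ and $c$.
\begin{enumerate}
\item[(i)] $\kappa_0\theta_{0,c}+\kappa_1\theta_{1,c}=p_c$ and $\kappa_0\mu_0+\kappa_1\mu_1=\alpha$.
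\item[(ii)] $q_0\nu_{z,0}+q_1\nu_{z,1}=\alpha$.
\item[(iii)] $(1-\nu_{z,c})\theta_{z,c}\le\mu_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\beta\ge\max(p_0,p_1)$, so that $0<\alpha\le\min(q_0,q_1)$. Set
\[
\theta_{z,z}=\frac{q_z}{2q_z-\alpha},\qquad \mu_z=\theta_{z,1-z}=\frac{q_z-\alpha}{2q_z-\alpha},\qquad \nu_{z,z}=\frac{\alpha}{q_z},\qquad \nu_{z,1-z}=0.
\]
Then (ii) holds, and (iii) holds with equality. The inequality $\theta_{z,z}\ge p_z$ rearranges to $p_z+q_z-2p_zq_z\ge p_z\beta$. Its left side is $\beta^2$, so it is true. Hence $\theta_{0,1}\le p_1\le\theta_{1,1}$, and we can choose $\kappa_0,\kappa_1$ to satisfy the first equation in (i). For each $z$ we have
\[
\theta_{z,0}q_1+\theta_{z,1}q_0=\theta_{z,z}(q_{1-z}+q_z-\alpha)=\beta(1-\mu_z).
\]
Averaging with weights $\kappa_z$ gives $\beta^2=\beta(1-\kappa_0\mu_0-\kappa_1\mu_1)$, which is the second equation in (i).

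In the remaining case $q_c=p_c$, and by symmetry we may assume that $p_1>2/3$. Take $\kappa_z=1/2$, $\theta_{z,c}=p_c$, $\mu_z=p_1/2$, $\nu_{z,1}=1/2$, and $\nu_{z,0}=0$. All the conditions hold because $p_0\le p_1/2$.
\end{proof}

Let $R$ be the largest integer with $R^{2R+3}\le n$, so that $R$ has order $\log n/\log\log n$. Put $B=\lfloor n/R\rfloor$. For $1\le t\le R$, define a short period and a long period by
\[
e_t=R^{R+1-t},\qquad E_t=R^{R+1+t}.
\]
Note that $R\le e_t\le E_t/R$ and $E_t\le B/R$. As in \cite{BGH}, the short periods decrease with $t$ while the long periods increase.

Let $Z_{t,z}$ be a prefix of the infinite repetition of $1^m0^{e_t-m}$, where $m=\lfloor\theta_{z,1}e_t\rfloor$. We take $Z_{t,1}$ to have length $\lfloor\kappa_1E_t\rfloor$ and $Z_{t,0}$ to have length $E_t-\lfloor\kappa_1E_t\rfloor$. The {\it block} $W_t$ is the prefix of length $B$ of the infinite repetition of $Z_{t,1}Z_{t,0}$. The copies of $Z_{t,z}$ in $W_t$, the last possibly truncated, are its {\it zones of type $z$}. Counting complete periods, and using Lemma \ref{lem:weights}(i) for (B), gives the following facts.
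\begin{enumerate}
\item[(A)] A factor of length $x$ of a zone of type $z$ in $W_t$ contains $\theta_{z,c}x+O(e_t+x/R)$ copies of $c$.
\item[(B)] A factor of length $y$ of $W_t$ contains $p_cy+O(E_t+y/R)$ copies of $c$.
\item[(C)] A factor of length $y$ of $W_t$ has $\kappa_zy+O(B/R)$ positions in zones of type $z$.
\item[(D)] The block $W_t$ has $O(B/E_t)$ zones and $O(B/e_t)$ runs.
\end{enumerate}

For a word $Y$, let $Y^*$ be its reverse in the palindromic case, and the complement of its reverse in the antipalindromic case. Write $\LCS(X,Y)$ for the length of a longest common subsequence of $X$ and $Y$.

\begin{lemma}\label{lem:span}
If $X$ is a factor of $W_t$ and $Y$ is a factor of $W_{t'}$ with $t\ne t'$, then
\[
\LCS(X,Y^*)\le\alpha(|X|+|Y|)+O(B/R).
\]
\end{lemma}

\begin{proof}
Since $\LCS(X,Y^*)=\LCS(Y,X^*)$, we may assume that $t>t'$. Then $e_t\le e_{t'}/R$ and $E_{t'}\le E_t/R$. Fix a longest common subsequence. Cut $X$ at the zone boundaries into $X_1\cdots X_m$, where $m=O(B/E_t)$. Cut $Y^*$ into $Y_1\cdots Y_m$ so that letters of $X_k$ are paired only with letters of $Y_k$.

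Suppose that $X_k$ lies in a zone of type $z$ and that $Y_k$ is nonempty. Cut $Y_k$ into its runs, and cut $X_k$ into corresponding consecutive factors. Consider a run $c^y$, its factor of length $x$, and the number $g$ of pairs between them. We have $g\le y$, and $g\le\theta_{z,c}x+O(e_t+x/R)$ by (A). Lemma \ref{lem:weights}(iii) yields
\[
g=(1-\nu_{z,c})g+\nu_{z,c}g\le\mu_zx+\nu_{z,c}y+O(e_t+x/R).
\]
By (B), the word $Y_k$ contains $q_c|Y_k|+O(E_{t'}+|Y_k|/R)$ copies of $c$. Now sum over the $r_k$ runs of $Y_k$ and use Lemma \ref{lem:weights}(ii). The number of pairs between $X_k$ and $Y_k$ is at most
\[
\mu_z|X_k|+\alpha|Y_k|+O\Big(r_ke_t+E_{t'}+\frac{|X_k|+|Y_k|}{R}\Big).
\]
This bound holds trivially when $Y_k$ is empty.

Finally, sum over $k$. By (C) and Lemma \ref{lem:weights}(i), the terms $\mu_z|X_k|$ add up to $\alpha|X|+O(B/R)$. By (D), we have $\sum_kr_k=O(B/e_{t'}+B/E_t)$. The total error is therefore
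\[
O\Big(\frac{Be_t}{e_{t'}}+\frac{Be_t}{E_t}+\frac{BE_{t'}}{E_t}+\frac BR\Big)=O(B/R). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Consider the circular word $W_1W_2\cdots W_R$ of length $RB$, and any fold in it. Group the pairs $(i,j)$ of the fold according to the value of $(\lceil i/B\rceil,\lceil j/B\rceil)$. By \eqref{eq:fold}, each group consists of consecutive pairs of the fold. The difference $\lceil i/B\rceil-\lceil j/B\rceil$ lies in $\{0,\dots,R\}$ and strictly increases from one group to the next. Hence there are at most $R+1$ groups.

The groups with difference $0$ or $R$ contain at most $B$ pairs each. In any other group, the positions $i$ span a factor $X$ of one block and the positions $j$ span a factor $Y$ of a different block. The pairs of the group form a common subsequence of $X$ and $Y^*$. By \eqref{eq:fold}, all these factors are disjoint and have total length at most $RB$. Lemma \ref{lem:span} shows that the fold has size at most
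\[
\alpha RB+2B+R\cdot O(B/R)\le\alpha n+O(n/R).
\]

By (B), our word contains $n_c+O(n/R)$ copies of each letter $c$. We can make the counts exactly $n_0$ and $n_1$ with $O(n/R)$ insertions and deletions. A deletion does not increase the largest size of a fold, and an insertion increases it by at most one. The resulting word $w$ satisfies $F(w,v)\le\alpha n+O(n/R)$. Since $1/R=O(\log\log n/\log n)$, the theorem follows.
\end{proof}

\end{document}
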